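# Variance-Stability in Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variance-stability objective asks for a run with mean payoff at least $b$ and long-run variance at most $c$. Brázdil, Forejt, Kučera and Novotný defined these objectives for two-player games with vector rewards, and solved them for one player and one reward. We solve them for two players and any number of rewards. For every fixed number of rewards, the problem is $\Sigma_2^p$-complete, and it is in $\mathsf{P}$ when the rewards are unary. We also show that decidability is lost when the variance is measured around the running average. In particular, it is undecidable whether a player can keep the sample variance of a single reward with values in $\{0,1,2\}$ at most $1/2$ at all times.

## 1 Introduction

A reactive system and its environment are commonly modelled as two players who move a token along the edges of a finite graph. The states carry rewards, and the performance of a run is its *mean payoff*, the long-run average of these rewards. Mean-payoff games are well understood, also when several rewards must meet their thresholds simultaneously [5, 7, 13, 17].

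The mean payoff does not distinguish a steady supply from rare large bursts. Brázdil, Forejt, Kučera and Novotný [4] therefore studied two notions of *stability*. Window-stability bounds the average reward in windows of a given length. *Variance-stability* bounds the mean payoff from below and the long-run average of the squared deviation from it from above. The first notion is solved for games in [4]. For the second, it is shown that the problem is in $\mathsf{NP}$ for *graphs* with *one* reward, and that infinite memory may be needed. To our knowledge, even decidability has been unknown for games.

The difficulty is that the variance refers to the mean payoff of the run being built. In a graph, one can make the frequencies of edges converge and solve a quadratic program. An opponent can influence the mean payoff and can prevent convergence. The objective is then a non-linear, non-convex condition involving both lower and upper limits of averages. Already Boolean combinations of *linear* conditions on such limits lead to undecidable games [12].

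In this paper, we solve variance-stability games. We also examine two variants based on the *sample variances* of finite prefixes, which is what a monitor of the system would compute. *Sample-stability* imposes the bounds in the limit. *Prefix-stability* imposes them on every prefix, so it is a hard constraint in the sense of [4].

**Our contribution** has four parts.

(A) Variance-stability objectives are solvable for games with any number $k$ of rewards. The algorithm takes exponential time in general, and pseudo-polynomial time for every fixed $k$ (Theorem 9).

(B) For every fixed $k\ge1$, the problem is $\Sigma_2^p$-complete (Theorems 9 and 10). Hence the $\mathsf{NP}$ bound of [4] does not extend to games unless the polynomial hierarchy collapses.

(C) Prefix-stability is undecidable for games with one reward, even without a bound on the mean. For graphs, it is undecidable with six rewards (Theorems 13 and 14).

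(D) Sample-stability is undecidable for games with nine rewards (Theorem 15). Thus two natural definitions of long-run variance differ in decidability. With one reward, sample-stability is $\Sigma_2^p$-hard, and we leave its decidability open.

**Related work.** Long-run variance has been studied for Markov decision processes in [3, 8, 15]. Treating the mean as a free parameter is a familiar device there [15].

Games with finite conjunctions of mean-payoff constraints are solved in [13], and finite positive combinations of lower-limit constraints in [14]. Our objective turns out to be an uncountable disjunction of such conjunctions. To solve it, we combine Blackwell's approachability strategy [2], the hyperplane separation technique of Chatterjee and Velner [5], and an attractor decomposition in the style of Zielonka [16] with a compactness argument. One-dimensional mean-payoff games have recently been given strongly polynomial algorithms (see [6], which refines an algorithm of OpenAI). Our proofs do not use these.

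The proof of (D) follows the reset–simulate–blame pattern of Velner [12]. The proofs of (C) use Minsky's prime-power encoding [10] and Lipton's complementary counters [9]. In each case, the new part is the implementation of counter tests by a variance bound.

## 2 Preliminaries

A *game* is a tuple $G=(S,(S_\Box,S_\Diamond),E)$, where $(S,E)$ is a finite directed graph without dead ends whose states are divided between Player $\Box$ (she) and Player $\Diamond$ (he). It is a *graph* if $S_\Diamond=\emptyset$. A *run* is an infinite path. Strategies are deterministic and may depend on the whole history. A strategy of $\Box$ *achieves* an objective in $s$ if all runs from $s$ consistent with it satisfy the objective. To *solve* an objective is to decide whether such a strategy exists and, if so, to describe one finitely.

Let $\varrho:S\to\{0,\dots,R\}^k$ be a *reward function*, where $R\ge 1$. Products, limits and inequalities of vectors are componentwise, except that $\cdot$ between vectors denotes the inner product. For a run $s_0,s_1,\dots$ and a function $f$ on $S$, put $\mathrm{avg}_t(f)=\frac1t\sum_{i<t}f(s_i)$. The *mean payoff*, the *long-run variance* and the *sample variance at time $t$* are
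$$mp=\liminf_t \mathrm{avg}_t(\varrho),\qquad va=\limsup_t \mathrm{avg}_t\big((\varrho-mp)^2\big),\qquad sv_t=\mathrm{avg}_t(\varrho^2)-\mathrm{avg}_t(\varrho)^2 .$$
For every $m\in\mathbb R^k$,
$$\mathrm{avg}_t\big((\varrho-m)^2\big)=sv_t+(\mathrm{avg}_t(\varrho)-m)^2. \tag{1}$$

Given $b,c\in\mathbb Q^k$, we consider three objectives:

- *variance-stability* [4]: $mp\ge b$ and $va\le c$;
- *sample-stability*: $mp\ge b$ and $\limsup_t sv_t\le c$;
- *prefix-stability*: $\mathrm{avg}_t(\varrho)\ge b$ and $sv_t\le c$ for all $t\ge1$.

By (1), the first implies the second. Adding the same constant to $\varrho$ and $b$ changes none of them, so our reductions may use negative rewards. Numbers are written in binary unless stated otherwise.

A set $U\subseteq S$ is *$\Box$-closed* if each state of $U\cap S_\Box$ has a successor in $U$ and each state of $U\cap S_\Diamond$ has all its successors in $U$. We define *$\Diamond$-closed* sets symmetrically. A set of either kind induces a subgame $G[U]$. The *attractor* of $U$ consists of the states from which $\Box$ can force a visit to $U$. Its complement is $\Diamond$-closed.

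**Proposition 1** ([7, 17]). *For every $w:S\to\mathbb R$, there is a unique partition of $S$ into a $\Box$-closed set $W_\Box(w)$ and a $\Diamond$-closed set $W_\Diamond(w)$ such that*

- *$\Box$ has a memoryless strategy that stays in $W_\Box(w)$ and allows there only cycles of weight $\le0$;*
- *$\Diamond$ has a memoryless strategy that stays in $W_\Diamond(w)$ and allows there only cycles of weight $>0$.*

*For integer $w$, these sets and strategies are computable in time polynomial in $|S|$ and $\max|w|$.*

The partition depends only on which simple cycles have positive weight. This also reduces the case of real weights to that of integer weights.

## 3 The Variance-Stability Objectives

Section 3.1 describes the winning states and derives the upper complexity bounds. Section 3.2 gives the matching lower bound for a fixed number of rewards.

### 3.1 Solving Games with Variance-Stability Objectives

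Fix $G,\varrho,b,c$, and let $n=|S|$. Put $B=\{m\in[0,R]^k\mid m\ge b\}$ and
$$g_m(s)=\big(m-\varrho(s),\ (\varrho(s)-m)^2-c\big)\in\mathbb R^{2k}.$$
Let $\Phi_m$ be the objective $\limsup_t\mathrm{avg}_t(g_m)\le0$. It does not depend on finite prefixes.

**Lemma 2.** *A run satisfies the variance-stability objective iff it satisfies $\Phi_m$ for some $m\in B$.*

*Proof.* For one direction, take $m=mp$. Conversely, $\Phi_m$ implies that $d=mp-m$ is non-negative, so $mp\ge b$. We have
$$(\varrho-mp)^2=(\varrho-m)^2-2d(\varrho-m)+d^2$$
and $\liminf_t\mathrm{avg}_t(\varrho-m)=d$. Hence $va\le c-d^2\le c$. ∎

Player $\Box$ cannot in general choose $m$ in advance, since $\Diamond$ may decide which rewards are collected. We show that she needs at most $n$ values of $m$, each attached to a set of states of the following kind.

**Definition 3.** An *$m$-core* of a game is a non-empty $\Box$-closed set $U$ such that, in $G[U]$, we have $W_\Diamond(a\cdot g_m)=\emptyset$ for all $a\in\mathbb R^{2k}_{\ge0}$.

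**Lemma 4.** *From every state of an $m$-core $U$, Player $\Box$ can achieve $\Phi_m$ while staying in $U$.*

*Proof.* We use Blackwell's strategy. Cut the run into phases, where phase $j$ has $j$ states. Let $v_j$ be the sum of $g_m$ over the first $j$ phases, and let $v_j^+=\max(v_j,0)$. During phase $j$, Player $\Box$ follows the memoryless strategy of Proposition 1 for $a\cdot g_m$ in $G[U]$, where $a=v_{j-1}^+$.

Let $K$ bound the Euclidean norms of the vectors $g_m(s)$, and let $\delta=v_j-v_{j-1}$. The phase decomposes into cycles of non-positive weight and at most $n$ further states, so $a\cdot\delta\le nK\|a\|$. We also have $v_j\le a+\delta$, $\|a\|\le Kj^2$ and $\|\delta\|\le Kj$. Therefore
$$\|v_j^+\|^2\le\|a+\delta\|^2\le\|v_{j-1}^+\|^2+(2n+1)K^2j^2 .$$
It follows that $\|v_j^+\|=O(j^{3/2})$. The first $j$ phases contain $\Theta(j^2)$ states, and an unfinished phase contributes $O(j)$. Hence $\Phi_m$ holds. ∎

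**Lemma 5.** *If a game has no $m$-core for any $m\in B$, then from every state $\Diamond$ has a strategy that falsifies all $\Phi_m$, $m\in B$, simultaneously.*

*Proof.* We may assume $B\neq\emptyset$. Fix $m\in B$ and put $U_1=S$. If the $\Box$-closed set $U_i$ is non-empty, it is not an $m$-core. So there is $a_i\ge0$ such that $D_i=W_\Diamond(a_i\cdot g_m)$, computed in $G[U_i]$, is non-empty. Scale $a_i$ so that its entries sum to $1$. The set $U_{i+1}=U_i\setminus D_i$ is again $\Box$-closed. This process partitions $S$ into $D_1,D_2,\dots$

Let $\pi_m$ play in each $D_i$ the strategy of $\Diamond$ from Proposition 1. Under $\pi_m$, the run can leave $D_i$ only for a set with a smaller index, so it eventually stays in one $D_i$.

There are finitely many simple cycles, and $g_m$ is continuous in $m$. Hence there are $\varepsilon_m>0$ and an open neighbourhood $O_m$ of $m$ in $B$ with this property: for all $i$ and $m'\in O_m$, the average of $a_i\cdot g_{m'}$ is at least $2\varepsilon_m$ on each simple cycle of $D_i$ allowed by $\pi_m$. The functions $g_{m'}$ are uniformly bounded. Thus every run that follows $\pi_m$ from some point on satisfies the following for all large $t$:
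$$\text{for every } m'\in O_m,\text{ some component of }\mathrm{avg}_t(g_{m'})\text{ exceeds }\varepsilon_m. \tag{2}$$

By compactness, finitely many sets $O_{m_1},\dots,O_{m_q}$ cover $B$. Player $\Diamond$ cycles through $j=1,\dots,q$ forever. Each time, he follows $\pi_{m_j}$ for at least one step, until (2) holds for $m_j$. For every $m'\in B$, some component of $\mathrm{avg}_t(g_{m'})$ then exceeds $\min_j\varepsilon_{m_j}$ infinitely often. ∎

A *decomposition* of $G$ is a sequence $(m_1,U_1),\dots,(m_r,U_r)$ obtained as follows. We start with $G_1=G$. For each $i$, we require that $m_i\in B$ and that $U_i$ is an $m_i$-core of $G_i$. We let $A_i$ be the attractor of $U_i$ in $G_i$, and obtain $G_{i+1}$ by removing $A_i$. Clearly $r\le n$. The decomposition is *complete* if $G_{r+1}$ has no $m$-core for any $m\in B$.

**Theorem 6.** *For every decomposition, $\Box$ can achieve the variance-stability objective in all states of $A_1\cup\dots\cup A_r$. If the decomposition is complete, she can achieve it in no other state.*

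*Proof.* In $A_i\setminus U_i$, Player $\Box$ follows her attractor strategy. In $U_i$, she follows the strategy of Lemma 4, restarted whenever $U_i$ is entered. The run can leave $A_i$ only for some $A_j$ with $j<i$. So it eventually stays in some $A_i$, then stays in $U_i$, and satisfies $\Phi_{m_i}$. Lemma 2 gives the first claim.

The states of $G_{r+1}$ form a $\Diamond$-closed set of $G$. The second claim therefore follows from Lemma 5, applied to $G_{r+1}$, and Lemma 2. ∎

It remains to restrict $m$ and $a$ to finite sets. The *type* of a simple cycle is the triple $z=(\ell,X,Y)$ consisting of its length and its sums of $\varrho$ and $\varrho^2$. All types belong to
$$Z=\{1,\dots,n\}\times\{0,\dots,nR\}^k\times\{0,\dots,nR^2\}^k .$$
The sum of $g_m$ over a cycle of type $z$ is
$$\gamma_m(z)=\big(\ell m-X,\ Y-2mX+\ell(m^2-c)\big).$$

Let $H_m$ be the matrix whose rows are $(\gamma_m(z),1)$ for $z\in Z$, and $(e_i,0)$ for the unit vectors $e_i\in\mathbb R^{2k}$. Any $2k$ rows form a matrix $(P\mid h)$ with $P$ square. Let $V_m$ be the set of all non-negative vectors $P^{-1}h$ obtained in this way from invertible $P$.

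**Lemma 7.** *Let $U$ be a non-empty $\Box$-closed set of a subgame of $G$.*

1. *$U$ is an $m$-core iff $W_\Diamond(a\cdot g_m)=\emptyset$ in $G[U]$ for all $a\in V_m$.*
2. *Whether $U$ is an $m$-core depends on $m$ only through the signs of the minors of $H_m$.*

*Proof.* Consider a non-empty $\Diamond$-closed set $D$ of $G[U]$ and a memoryless strategy $\pi$ of $\Diamond$ that stays in $D$. Let $Z_{D,\pi}$ be the set of types of the simple cycles in $D$ allowed by $\pi$. By Proposition 1 and scaling, $U$ fails to be an $m$-core iff, for some $(D,\pi)$, the polyhedron
$$\{a\ge0\mid a\cdot\gamma_m(z)\ge1\text{ for all }z\in Z_{D,\pi}\}$$
is non-empty. This polyhedron contains no line, so it is non-empty iff it has a vertex. Its vertices belong to $V_m$, which proves item 1.

The vector $P^{-1}h$ satisfies the inequality of a further row $(\gamma,\theta)$ iff $\theta-\gamma\cdot P^{-1}h\le0$. The left-hand side equals $\det\left(\begin{smallmatrix}P&h\\ \gamma&\theta\end{smallmatrix}\right)/\det P$. So the signs of the minors determine whether a vertex exists, which proves item 2. ∎

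We use the following standard tool of real algebraic geometry.

**Proposition 8** ([1, Chapters 10 and 13]). *Given $q$ integer polynomials in $k$ variables, of degree at most $d\ge2$ and with coefficients of at most $\tau$ bits, one can compute in time $(qd)^{O(k)}\tau^{O(1)}$ a subset of $\mathbb R^k$ that realizes all realizable sign vectors of these polynomials. Each of its points is algebraic and has a description of size $(d^k(\tau+\log q))^{O(1)}$. The sign of a densely encoded integer polynomial at a point so described is computable in polynomial time.*

**Theorem 9.** *Variance-stability objectives are solvable for games in time $(2nR)^{O(k^3)}\cdot\|b,c\|^{O(1)}$, where $\|b,c\|$ is the bit length of $b$ and $c$. For every fixed $k$, the decision problem is in $\Sigma_2^p$.*

*Proof.* The matrix $H_m$ has $(2nR)^{O(k^2)}$ minors, each a polynomial in $m$ of degree $O(k)$. Clear denominators, and apply Proposition 8 to these minors and to the linear polynomials that define $B$. Let $\mathcal C$ consist of the resulting points that lie in $B$. By Lemma 7(2), every $m$-core of a subgame with $m\in B$ is an $m'$-core for some $m'\in\mathcal C$.

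We first explain how to compute $W_\Diamond(a\cdot g_m)$ for $m\in\mathcal C$ and $a\in V_m$, although these weights may be irrational. Compute $Z^+=\{z\in Z\mid a\cdot\gamma_m(z)>0\}$. Since $\gamma_m$ is linear in $z$, the system
$$y\cdot z\ge1\quad(z\in Z^+),\qquad y\cdot z\le0\quad(z\in Z\setminus Z^+)$$
has a real solution. By Cramer's rule, it has an integer solution with entries bounded by $(2k+1)!\,(nR^2)^{2k+1}$ in absolute value. We find one by exhaustive search. The integer weights $y\cdot(1,\varrho(s),\varrho(s)^2)$ have the same positive simple cycles as $a\cdot g_m$, so Proposition 1 applies.

To find an $m$-core of a subgame, start with the set $U$ of all its states. While some $a\in V_m$ has $W_\Diamond(a\cdot g_m)\ne\emptyset$ in $G[U]$, remove this set from $U$. No state of an $m$-core is ever removed, because $\Box$ can stay in that core and allow only non-positive cycles. By Lemma 7(1), the final $U$ is empty or an $m$-core. Trying all $m\in\mathcal C$, at most $n+1$ times, yields a complete decomposition within the stated time. By the proofs of Lemma 4 and Theorem 6, the decomposition is a finite description of a winning strategy.

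Now fix $k$. The points of $\mathcal C$ have descriptions of polynomial size. Existentially guess a sequence $(m_i,U_i)$ with descriptions of this size. Check that $m_i\in B$, that $U_i$ is non-empty and $\Box$-closed in $G_i$, and that the initial state lies in some $A_i$. Universally choose $i$, a vector $a\in V_{m_i}$ (given by $2k$ rows), and a pair $(D,\pi)$ as in Lemma 7. Accept iff $\pi$ allows a cycle in $D$ of non-positive $a\cdot g_{m_i}$-weight. This is a shortest-path computation in which each comparison evaluates signs of polynomials of constant degree at $m_i$, so it takes polynomial time. Correctness follows from Lemma 7 and Theorem 6. ∎

### 3.2 Lower Bounds for Variance-Stability Objectives

We prove a gap statement, which covers variance-stability, sample-stability, and every objective between the two.

**Theorem 10.** *For games with one reward, it is $\Sigma_2^p$-hard to distinguish instances where $\Box$ can achieve variance-stability from instances where she cannot achieve even sample-stability.*

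The games of the reduction repeat a fixed *round*. This is a rooted acyclic game whose edges have labels in $\mathbb Z^2$. The *outcome* $(\alpha,\beta)$ of a maximal path is the sum of its labels. For $p\in\mathbb R$, the *$p$-cost* of the outcome is $\beta-2p\alpha+p^2$. In particular, the $p$-cost of $(u,u^2)$ is $(p-u)^2$. The next two lemmas are proved in Appendix A.

**Lemma 11.** *From a round, one can compute in polynomial time a game, an integer reward $\varrho$ and a number $c$ with the following properties. The game repeats the round forever, and all repetitions have the same length. Over a repetition with outcome $(\alpha,\beta)$, the averages of $\varrho$ and $\varrho^2$ are $\alpha$ and $c+\beta$.*

Thus the $p$-cost of a round is its average of $(\varrho-p)^2-c$.

We reduce from the $\Sigma_2^p$-complete problem of deciding $\exists x\in\{0,1\}^r\,\forall y\in\{0,1\}^r\,\varphi(x,y)$, where $\varphi$ is in disjunctive normal form [11]. Put
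$$\Delta=2^{2r+6},\qquad N=3r+6,\qquad Q=2^N=2^r\Delta,\qquad M=32Q^2 .$$
For $p\in[0,Q)$, number the $N$ binary digits of $\lfloor p\rfloor$ from $0$ (least significant) to $N-1$. The top $r$ digits form $x(p)=\lfloor p/\Delta\rfloor$, and the bottom $r$ digits form $y(p)$.

During a round, $\Box$ makes *claims* of the forms "$p\ge Q$", "$p\le Q$" and "digit $i$ is $d$". The number $p$ is not part of the game. A claim is only the name of a move, and it is true or false relative to the $p$ whose cost we analyse.

**Lemma 12.** *For each claim, one can construct in polynomial time an acyclic labelled game, called its test, with the following property. If $\Box$ minimizes and $\Diamond$ maximizes $\beta-2p\alpha$, the value of the test is $M(T(p)-\frac14)$, where*

- *$T(p)=Q-p$ for "$p\ge Q$" and $T(p)=p-Q$ for "$p\le Q$". These two tests are single edges, with $\alpha=M/2$ and $\alpha=-M/2$, respectively.*
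- *For a digit claim and $p\in[0,Q)$, we have $T(p)\le0$ if the claim is true, and $T(p)\ge\frac12$ if it is false and $p\in\frac12+\mathbb Z$.*

*Proof of Theorem 10.* After each claim, $\Diamond$ either accepts it or *challenges* it. After a challenge, the test is played and the round ends. Player $\Box$ starts the round by choosing one of two options.

1. She claims "$p\ge Q$". If this is accepted, the outcome is $(Q-\Delta,(Q-\Delta)^2)$.
2. She claims "$p\le Q$". If this is accepted, she proceeds as follows.
   - She picks $e\in\{0,1\}$, which is stored in the state and adds the label $(-e\Delta,e\Delta^2)$.
   - If $e=0$, she names a term of $\varphi$ and claims the digit values that make it true.
   - For each of the top $r$ positions $i$, she claims a value $d$ of digit $i$. This adds $(2^id,\,-2e\Delta2^id)$.
   - For each ordered pair $(i,j)$ of these positions, she claims values $d,d'$ of the two digits. This adds $(0,\,2^{i+j}dd')$.

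Earlier claims are not remembered, so the round has polynomial size. We apply Lemma 11 and put $b=0$.

Let $p\in[0,Q)$. If all claims in option 2 are true and accepted, the outcome is $(u,u^2)$ with $u=\Delta(x(p)-e)$. The labels collected before any test satisfy $|\alpha|\le Q$ and $|\beta|\le Q^2$, so their $p$-cost lies in $[-3Q^2,4Q^2]$. Since $M/4=8Q^2$, Lemma 12 gives:

- (a) If a true claim is challenged, $\Box$ can make the $p$-cost of the round negative.
- (b) If $p\in\frac12+\mathbb Z$ and a false claim is challenged, $\Diamond$ can make the $p$-cost at least $\Delta^2$.

**The formula is true.** Let $x^*$ be a witness, and put $m=\Delta x^*$. We show that for every $p\ge m$, Player $\Box$ can keep the $p$-cost of a round at most $(p-m)^2$.

If $p\ge Q$, she takes option 1. Acceptance costs $(p-Q+\Delta)^2\le(p-m)^2$. A challenge costs
$$p^2-M\left(p-Q+\tfrac14\right)\le p^2-2pm\le(p-m)^2.$$

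If $p<Q$, she takes option 2 and makes only true claims. When $x(p)=x^*$, she picks $e=0$, which is possible because $\varphi(x^*,y(p))$ holds. When $x(p)>x^*$, she picks $e=1$. In both cases $m\le u\le p$, so an unchallenged round costs at most $(p-m)^2$. Challenges are covered by (a).

For $a=(2(p-m),1)$ we have
$$a\cdot g_m=(\varrho-p)^2-c-(p-m)^2 .$$
So $\Box$ can give every round non-positive $a\cdot g_m$-weight. Up to scaling, the only other non-zero $a\ge0$ is $(1,0)$. For this vector she takes option 1, which guarantees $\alpha\ge m$. Hence the whole game is an $m$-core, and $\Box$ achieves variance-stability by Lemmas 4 and 2.

**The formula is false.** Call $p$ *bad* if $\Diamond$ can force the $p$-cost of a round to be at least $\Delta^2$.

Suppose that $p\in(0,Q)\cap(\frac12+\mathbb Z)$ and $\varphi(x(p),y(p))$ is false. Then $p$ is bad. Indeed, $\Diamond$ challenges the first false claim and uses (b). If there is no false claim, then $\Box$ has taken option 2 with $e=1$, and so $p-u\ge\Delta$.

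The number $p_0=Q+\frac12$ is bad as well: $\Diamond$ accepts "$p\ge Q$" and challenges "$p\le Q$". This strategy also guarantees $\alpha\le Q-\Delta$.

In each aligned block of $2^r$ consecutive integers in $[0,Q)$, the value of $x$ is constant and $y$ takes all values. Therefore there are bad numbers $p_0>p_1>\dots>p_J>0$ with gaps at most $2^{r+1}$ and with $p_J<2^r$.

We observe the run only at the ends of rounds. Let $\mu$ and $sv$ be the current average and sample variance, and let $F(p)$ be the average $p$-cost of the rounds so far. By (1),
$$F(p)=sv-c+(p-\mu)^2 .$$
An *alarm* is a moment when $\mu<-1$ or $sv>c+1$. Infinitely many alarms falsify sample-stability. So it suffices to show that $\Diamond$ can force another alarm after any history.

In stage $0$, he uses the strategy for $p_0$ until $F(p_0)\ge\frac34\Delta^2$, $\mu<p_0$, and the history is so long that no further round changes $\mu$ by $1$ or more. In stage $j=1,\dots,J$, he uses the strategy for $p_j$ until $F(p_j)\ge\frac34\Delta^2$. Every stage terminates.

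Suppose that no alarm occurs. We show by induction that $\mu<p_j-\Delta/2$ at the end of stage $j$. At that moment $(p_j-\mu)^2\ge\frac34\Delta^2-1$, so it is enough to show $\mu<p_j$. This holds for $j=0$.

For $j\ge1$, the induction hypothesis gives $-1\le\mu<p_j$ at the start of stage $j$. At that moment,
$$F(p_j)=F(p_{j-1})-(p_{j-1}-p_j)(p_{j-1}+p_j-2\mu)\ge\tfrac34\Delta^2-2^{r+1}\cdot4Q\ge\tfrac12\Delta^2 .$$
Every round of the stage has $p_j$-cost at least $\Delta^2$, so $F(p_j)\ge\frac12\Delta^2$ throughout the stage. As there is no alarm, $|p_j-\mu|>1$ throughout. Hence $\mu$ cannot cross $p_j$, which completes the induction.

After stage $J$ we obtain $\mu<2^r-\Delta/2<-1$. This is an alarm, a contradiction. ∎

Further rewards can be set to zero. Theorems 9 and 10 therefore give $\Sigma_2^p$-completeness for every fixed $k\ge1$.

## 4 The Prefix-Stability and Sample-Stability Problems

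We now prove (C) and (D). All three reductions start from a deterministic two-counter machine $\mathcal M$ whose counters $x_1,x_2$ are initially zero. An instruction increments a counter, or halts, or is *conditional*: it branches on whether a counter is zero and decrements it if it is not. Halting is undecidable [10]. We use rewards in $\{-1,0,1\}$, written $-,0,+$. Adding $1$ gives rewards in $\{0,1,2\}$.

**Theorem 13.** *Given a game with one reward $\varrho:S\to\{0,1,2\}$ and an initial state, it is undecidable whether $\Box$ can ensure $sv_t\le\frac12$ for all $t$. The same holds if finitely many exceptions are allowed.*

*Proof.* For integers $\delta_1,\delta_2$ that make the exponents non-negative, define the *block*
$$[\delta_1,\delta_2]=0^{5(\delta_1+\delta_2)}\,(+)^{2\delta_1+\delta_2}\,(-)^{\delta_1+2\delta_2}.$$
After a sequence of blocks whose parameters sum to $(z_1,z_2)$, we have
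$$t=8(z_1+z_2),\qquad \textstyle\sum\varrho=z_1-z_2,\qquad \sum\varrho^2=3(z_1+z_2).$$
The zeros come first in each block. Hence $sv_t\le\mathrm{avg}_t(\varrho^2)\le\frac38$ on every prefix of such a sequence.

Let $E_m$ be the sum of $(\varrho-m)^2-\frac12$ over the current prefix. At the end of a block,
$$E_{-1/2}=2z_1,\qquad E_{1/4}=-z_1,\qquad E_{1/2}=2z_2,\qquad E_{-1/4}=-z_2 .$$
Moreover, (1) gives
$$t\left(sv_t-\tfrac12\right)=E_m-\tfrac1t\left(\textstyle\sum(\varrho-m)\right)^2. \tag{3}$$

Put $w_{1/2}=0^2(+)^5(-)$ and $w_{1/4}=0^{14}(+)^{13}(-)^5$, and obtain $w_{-1/2}$ and $w_{-1/4}$ by changing signs. The word $w_m$ has mean $m$. The contributions of its letters to $E_m$ are non-decreasing and sum to zero, so their partial sums are non-positive.

Suppose that the run continues with $w_m^\omega$ after a block. If $E_m\le0$ at that point, then $E_m\le0$ forever, and $sv_t\le\frac12$ by (3). If $E_m>0$, note that each copy of $w_m$ restores both $E_m$ and $\sum(\varrho-m)$. Then (3) is positive infinitely often. So, by entering a cycle that spells $w_m$, Player $\Diamond$ can *test* any of the inequalities $z_i\ge0$ and $z_i\le0$. He wins iff the tested inequality is false.

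We represent the counters by $(z_1,z_2)=(v,0)$ or $(0,v)$, where $v=2^{x_1}3^{x_2}7^h$ for some $h\ge0$. The game begins with the block $[1,0]$. The state records the current instruction and which $z_i$ holds $v$.

Let $p\ge2q>0$ be integers. In a *$p/q$-pass* from $z_1$ to $z_2$, Player $\Box$ repeats the block $[-q,p]$. At the penultimate state of each block, she declares whether the block is the last one. At its last state, $\Diamond$ may test $z_1\ge0$. If the block was declared last, he may test $z_1\le0$ instead. When $q$ divides $v$, the only way to survive all tests is to play exactly $v/q$ blocks, which turns $(v,0)$ into $(0,vp/q)$. Passes from $z_2$ to $z_1$ are symmetric.

An increment is a $2/1$-pass or a $3/1$-pass. A conditional instruction begins with a $7/1$-pass whose blocks are counted modulo $6$ in the state. This reveals which counters are zero. If a decrement is due, a $7/2$-pass or a $7/3$-pass follows. The halting instruction leads to a cycle spelling $+-$, along which $sv_t\to1$.

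If $\mathcal M$ does not halt, correct simulation keeps $sv_t\le\frac12$ at all times. If $\mathcal M$ halts, then either $\Box$ deviates and fails a test, or the halting cycle is reached. In both cases the bound is violated infinitely often. ∎

With several rewards, no opponent is needed to perform the tests.

**Theorem 14.** *Prefix-stability is undecidable for graphs with $\varrho:S\to\{0,1,2\}^6$.*

*Proof.* We take rewards in $\{-,0,+\}$, with $b=0$ and $c=\frac12$ in each component. Runs consist of *steps*, which are paths of four states. In each component, a step spells one of the words
$$00{+}{+}\ \text{(increment)},\qquad 00{-}{-}\ \text{(decrement)},\qquad 00{+}{-}\ \text{(idle)},\qquad {+}{-}00\ \text{(test)}.$$
We regard half the sum of rewards in a component as a counter $z$. The bound on the mean says exactly that $z\ge0$ after every step.

The bound on the variance says that $t(\sum\varrho^2-t/2)\le(\sum\varrho)^2$. The left-hand side is positive only on the three non-empty proper prefixes of a test. For a test in step number $j$, they give
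$$\tfrac{4j-3}2\le(2z+1)^2,\qquad 4j-2\le4z^2,\qquad \tfrac{4j-1}2\le4z^2 .$$
For an integer $z\ge0$, these together are equivalent to $z^2\ge j$. So the graph acts as a nondeterministic machine with six non-negative counters and the test $z^2\ge j$.

Name the counters $x_1,\bar x_1,x_2,\bar x_2,u,\bar u$. Step $1$ increments $\bar x_1,\bar x_2,u,\bar u$. Then stages $n=2,3,\dots$ each simulate one instruction, and the roles of $u$ and $\bar u$ are swapped after each stage. We maintain the following invariant at the start of stage $n$: exactly $(n-1)^2$ steps have been made, $x_1,x_2$ are the counters of $\mathcal M$, $x_i+\bar x_i=n-1$, and $(u,\bar u)=(n-1,1)$.

A stage starts with a loop, taken at least once. Each iteration lasts two steps and moves one unit from $u$ to $\bar u$. The first step of the stage also increments $\bar x_1$ and $\bar x_2$. After the loop, one final step tests $\bar u$, increments $u$, and executes the instruction. An increment or decrement of $x_i$ moves one unit between $\bar x_i$ and $x_i$. The zero branch of a conditional instruction tests $\bar x_i$.

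The loop can be taken at most $n-1$ times, so the final step has a number $j$ with $(n-1)^2<j\le n^2$. A test in this step therefore succeeds iff the tested counter is at least $n$. Hence the loop must be taken exactly $n-1$ times, and the zero branch is available iff $x_i=0$. The decrementing branch is available iff $x_i>0$. An increment is always available, because $\bar x_i\ge1$. The invariant is restored.

The halting instruction leads to a cycle that decrements $u$ forever. So a run satisfying the objective exists iff $\mathcal M$ does not halt. ∎

Both proofs detect an error of a single unit. Sample-stability ignores all errors of size $o(t)$, and so it needs a different simulation.

**Theorem 15.** *Sample-stability is undecidable for games with $\varrho:S\to\{0,1,2\}^9$.*

*Proof (sketch).* Player $\Diamond$ chooses a unit $U$ much larger than the time elapsed so far, and $\Box$ simulates $\mathcal M$ with counters that are multiples of $U$. The bounds on the mean keep the counters almost non-negative. The bounds on the variance compare each counter with a clock, and they are harmless while the clock runs. To check a claim that a counter is zero, $\Diamond$ stops its clock, and afterwards the simulation restarts. If $\mathcal M$ halts, every simulation then violates a bound by a fixed margin. Appendix B gives the complete proof. ∎

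# Technical Appendix

## A Proofs for Section 3.2

*Proof of Lemma 11.* By recording the depth in the nodes and padding with edges labelled $(0,0)$, we may assume that all maximal paths from the root have the same number $h$ of edges. Identify their endpoints with the root. Let $A\ge1$ be an integer that bounds the entries of all labels in absolute value. Choose an even $\ell=O(\log(2hA))$ such that
$$\ell\ge2+6\big(1+\log_4(2\ell^3h^2A^2)\big),$$
and put $L=h\ell$ and $c=2L^2A^2$.

The nodes of the round get reward $0$. Subdivide each edge by $\ell-1$ new states. For an edge labelled $(\alpha,\beta)$, the number
$$K=\tfrac12(\ell c+L\beta-L^2\alpha^2)$$
is an integer between $0$ and $2\ell^3h^2A^2$. Its base-4 expansion writes $K$ as a sum of at most $(\ell-2)/2$ powers of $4$.

Give one new state the reward $L\alpha$. For each summand $4^i$, give two new states the rewards $2^i$ and $-2^i$. Give the remaining states reward $0$. The rewards along the edge then sum to $L\alpha$, and their squares sum to $\ell c+L\beta$. Adding over the $h$ edges of a round and dividing by its length $L$ proves the lemma. ∎

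*Proof of Lemma 12.* An edge labelled $(\alpha,\beta)$ adds the affine function $\beta-2p\alpha$ to the value. Nodes of $\Box$ take minima, and nodes of $\Diamond$ take maxima. The two claims about $Q$ therefore need one edge each.

For digit $i$, we iterate the tent map. Put
$$f_N=p-2^{i-1},\qquad f_j=|f_{j+1}|-2^j\quad(j=N-1,\dots,i).$$
Let $p\in[0,Q)$. By induction, $|f_j|\le2^j$ for all $j$, and $|f_j|\equiv\pm f_N\pmod{2^{i+1}}$ for $j>i$. Hence the distance from $p-2^{i-1}$ to $2^{i+1}\mathbb Z$ equals $2^i-|f_i|$.

Take $T=2^{i-1}-|f_i|$ for the claim "digit $i$ is $0$", and its negative for the claim "digit $i$ is $1$". Then $T=-\mathrm{dist}(p,2^i\mathbb Z)$ if the claim is true, and $T=\mathrm{dist}(p,2^i\mathbb Z)$ if it is false. This gives the required bounds.

The test has a node for each of the functions $\pm f_j$ and $\pm|f_j|$. Its edges are given by the identities
$$|f_j|=\max(f_j,-f_j),\qquad -|f_j|=\min(f_j,-f_j),\qquad \pm f_j=\pm|f_{j+1}|\mp2^j .$$
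Final edges contribute $\pm f_N$, and an initial edge contributes the constant $\pm2^{i-1}-\frac14$. After multiplication by $M$, all labels are integers. The test has $O(N)$ nodes. ∎

## B Proofs for Section 4

*Proof of Theorem 15.* We describe the game in terms of *steps*. There are five integer counters $u,v,x_1,x_2,f$. Each of the four *main* counters $z\in\{u,v,x_1,x_2\}$ has a *clock* $D_z$. All counters and clocks start at zero. A step changes each counter $z$ by some $\delta_z\in\{-1,0,1\}$ and each clock $D_z$ by some $\theta_z\in\{0,1\}$. Unless stated otherwise, $\delta_z=0$ and $\theta_z=1$.

A step is a path of $128$ states with rewards in $\{-1,0,1\}^9$.

- Each counter $z$ has a component in which all $128$ rewards equal $\delta_z$. Its bounds are $b=0$ and $c=1$.
- Each main counter $z$ has a second component, with $64+2\delta_z$ non-zero rewards whose sum is $32\theta_z$. Its bounds are $b=-1$ and $c=\frac12$.

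After $j$ steps, a component of the first kind has average $z/j$. A component of the second kind has sample variance $\frac12+(zj-4D_z^2)/(64j^2)$. The bounds $c=1$ and $b=-1$ always hold, and the changes within one step vanish in the limit. So sample-stability is equivalent to
$$\liminf_j \frac zj\ge0\ \text{ for all counters},\qquad \limsup_j\frac{zj-4D_z^2}{j^2}\le0\ \text{ for the main counters}. \tag{4}$$

A *loop* of a player is a step that this player may repeat any number of times, including zero. The decision whether to enter a loop, and every other choice below, takes one extra *idle* step with the default updates. The game proceeds in *epochs* of the following form.

1. Player $\Diamond$ has a loop that increments $u$.
2. The machine $\mathcal M$ is simulated from its first instruction.
   - To increment or decrement $x_i$, Player $\Box$ has a loop that decrements $u$, increments $v$, and changes $x_i$ accordingly. It is followed by the claim "$u=0$". She then has a loop that decrements $v$ and increments $u$, followed by the claim "$v=0$".
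   - At a conditional instruction, she chooses the branch. The zero branch consists of the claim "$x_i=0$". The other branch is a decrement.
   - The halting instruction decrements $u$ forever.
3. After any claim "$z=0$", Player $\Diamond$ may end the simulation. He then has a loop that increments $f$ and has $\theta_z=0$.
4. Player $\Box$ has five loops that decrement $f,u,v,x_1,x_2$, in this order. The next epoch begins.

**Suppose that $\mathcal M$ does not halt.** Player $\Box$ follows the true computation and runs each of her loops until the counter being emptied ($u$ or $v$ in part 2) is zero. All counters stay non-negative, and all claims are true.

Fix a main counter $z$. From the moment when $\Diamond$ stops $D_z$ until the end of the next $f$-loop, we have $z=0$. At all other times, each step in which $D_z$ was stopped has been matched by a step of an $f$-loop, so $D_z\ge j/2$. Since $z\le j$, we get $zj\le4D_z^2$ in both cases. Thus (4) holds.

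**Suppose that $\mathcal M$ halts.** Let $T$ be the number of claims in its correct simulation. Put $\eta=2^{-T-3}$ and $C=2T+3$. In each epoch, $\Diamond$ takes the first loop $U$ times, where $\eta U$ exceeds the number of all earlier steps by at least $10(T+1)$. This surplus accounts for the idle steps to come.

The *ideal* values of the main counters are those in the correct simulation started from $(u,v,x_1,x_2)=(U,0,0,0)$. When the simulation starts, the actual values are within $\eta U$ of the ideal ones. A *fault* is a moment of the simulation at which a main counter is below $-\eta U$, or at which "$z=0$" is claimed while $z>\eta U$.

We prove the following by induction on $i$. If no fault occurs up to and including the $i$-th claim, then $\Box$ has chosen the correct branches, and each main counter is within
$$e_i=(2^{i+1}-1)\eta U<U/4$$
of its ideal value.

A loop on a correct branch starts with the counter being emptied within $e_{i-1}$ of $U$, and ends with it in $[-\eta U,\eta U]$. So its number of iterations differs from $U$ by at most $e_{i-1}+\eta U$. The new errors are at most $2e_{i-1}+\eta U=e_i$. A correct zero branch changes no counter. A wrong zero branch has $x_1>3U/4$ or $x_2>3U/4$ for the counter claimed to be zero, which is a fault. In a wrong decrementing branch, either $u>\eta U$ at the next claim, or the decremented machine counter falls below
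$$U/4-(3U/4-\eta U)<-\eta U.$$
Both cases are faults. This completes the induction.

Hence either the halting instruction is reached, or a fault occurs no later than the $T$-th claim. Up to the first fault, each loop runs at most $2U$ times. So the first fault, together with the idle steps directly after it, occurs within the first $CU$ steps of the run. There are two cases.

- A counter satisfies $z<-\eta U$. Then $z/j<-\eta/C$ at that moment. Player $\Diamond$ ends the simulation at the next claim and skips his loop.
- The claim "$z=0$" is made with $z>\eta U$. Player $\Diamond$ ends the simulation and keeps $D_z\le CU$ stopped until step $j=KU$, where $K=8C^2/\eta$. At that moment, $(zj-4D_z^2)/j^2\ge4C^2/K^2$. He then leaves his loop.

These margins do not depend on the epoch, so (4) fails if there are infinitely many epochs. Otherwise, the run reaches the halting instruction or stays forever in a loop of $\Box$. Then $z/j\to-1$ for some counter $z$, and (4) fails again.

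Thus $\Box$ can achieve sample-stability iff $\mathcal M$ does not halt. ∎
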